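\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{font=\normalfont}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Finite- and infinite-path models for twisted $C^*$-algebras]{Finite- and infinite-path models for twisted $C^*$-algebras of topological higher-rank graphs: a short proof}
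\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper, source-free topological higher-rank graph with a continuous $\T$-valued $2$-cocycle has a product system $X$ of finite paths and a product system $Y$ of infinite paths. Armstrong and Brownlowe proved that the Nica--Toeplitz algebra $\NT(X)$ embeds in $\NT(Y)$, and that the embedding descends to an isomorphism of the Cuntz--Pimsner algebras. We give a short proof of their theorem. It rests on the observation that each fibre of $X$ generates the corresponding fibre of $Y$ as a right Hilbert module. This makes both Nica covariance and Cuntz--Pimsner covariance automatic, and it reduces surjectivity to a statement about the coefficient algebra. The proof quotes no uniqueness theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $C^*$-algebra of a directed graph can be approached through its finite paths, which index the generating partial isometries, or through the shift on its infinite paths, as in the work of Kumjian, Pask, Raeburn, and Renault \cite{KPRR}. Both descriptions persist for the higher-rank graphs of Kumjian and Pask \cite{KP}, for Katsura's topological graphs \cite{Katsura}, and for Yeend's topological higher-rank graphs \cite{Yeend}. In the last setting, each description gives a product system in the sense of Fowler \cite{Fowler}. The finite-path system was studied by Carlsen, Larsen, Sims, and Vittadello \cite{CLSV}, and the infinite-path system by Yamashita \cite{Yamashita}.

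Building on the twisted higher-rank graph algebras of Kumjian, Pask, and Sims \cite{KPS}, Armstrong and Brownlowe \cite{AB} deformed the multiplication in these two systems by a continuous $2$-cocycle. For the resulting systems $X$ and $Y$, their main theorem gives an embedding $\NT(X)\to\NT(Y)$ and an isomorphism $\OO(X)\cong\OO(Y)$. It generalises results of Afsar, an Huef, and Raeburn on finite graphs \cite{AaHR1} and finite $1$-coaligned higher-rank graphs \cite{AaHR2}. Related passages from finite to infinite paths appear in the groupoid models of Albandik and Meyer \cite{AM} and of Kumjian and Li \cite{KL}.

The proof in \cite{AB}, which is the only earlier proof of the full theorem that we know of, has three parts. Nica covariance is obtained by expanding products of compact operators, in both $X$ and $Y$, with partitions of unity, and comparing the cocycle factors. Surjectivity is obtained from an approximation argument in every fibre of $Y$. Injectivity is deduced from Fletcher's uniqueness theorem \cite{Fletcher}, the gauge-invariant uniqueness theorem of \cite{CLSV}, and a theorem of Sims and Yeend \cite{SY}.

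In this paper we work with the same maps as \cite{AB}, but we begin by showing that $X$ sits inside $Y$ in such a way that
\[
Y_n=\overline{\operatorname{span}}\,X_nY_0\quad\text{for every } n\in\N^k.
\]
Two adjointable operators on $Y_n$ that agree on $X_n$ are therefore equal. Both covariance conditions follow at once, with no expansion of products. Surjectivity only has to be checked on the commutative algebra $Y_0$, where it amounts to the fact that an infinite path is determined by its initial segments. For injectivity, one averaging argument serves for both maps. Once $X$ has been placed inside $Y$, the cocycle never appears again.

The ingredients have precedents. The displayed condition is the nondegeneracy condition for correspondence maps. For a single correspondence, Kaliszewski, Quigg, and Robertson showed that it makes the Cuntz--Pimsner covariance identity automatic \cite[Lemmas~3.2 and~3.3]{KQR}; see also \cite[Section~4]{Eryuzlu}, and the extension of scalars in Pimsner's paper \cite{Pimsner}. Our covariance argument is a product-system version of theirs. The decomposition of a multiplication operator into rank-one operators is Katsura's \cite[Section~1]{Katsura}, and instances of our Equation~\eqref{eq:key} already occur in \cite[Section~6]{AB}. The averaging argument goes back to Cuntz \cite{Cuntz}; for product systems, compare \cite[Section~3]{CLSV} and \cite[Theorem~6.4]{KKLL}. Our contribution is to notice that these tools replace the calculations in \cite[Sections~5 and~6]{AB}.

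Section~\ref{sec:background} lists the general facts that we use. In Section~\ref{sec:graphs} we recall the construction of $X$ and $Y$, with proofs, so that nothing depends on a result of \cite{AB}, and we state the theorem. Its proof occupies Section~\ref{sec:rep}, which treats covariance, and Section~\ref{sec:proof}, which treats injectivity and surjectivity.

\section{Background}\label{sec:background}

In this section we fix notation for product systems and topological graphs. Square brackets denote closed linear spans. For a Hilbert module $M$, we write $\Theta_{x,y}$ for the operator $z\mapsto x\la y,z\ra$, and $\KK(M)\coloneqq[\Theta_{x,y}:x,y\in M]$.

\subsection{Product systems and their \texorpdfstring{$C^*$}{C*}-algebras}

A \emph{product system} $Z=\bigsqcup_{n\in\N^k}Z_n$ consists of a $C^*$-algebra $Z_0$, correspondences $Z_n$ over $Z_0$, and an associative multiplication that extends the module actions and induces isomorphisms $Z_m\otimes_{Z_0}Z_n\cong Z_{m+n}$ for nonzero $m,n$. Call $Z$ \emph{regular} if every left action $\phi_{Z_n}$ is injective, is nondegenerate, and takes values in $\KK(Z_n)$. We only consider regular systems. For these, $Z_{m+n}=[Z_mZ_n]$ for all $m,n$. Moreover, for $n\le p$ there is a homomorphism $\iota_n^p\colon\KK(Z_n)\to\KK(Z_p)$ with $\iota_n^p(S)(xy)=(Sx)y$ for $x\in Z_n$ and $y\in Z_{p-n}$ \cite[Proposition~4.7]{Lance}. In particular, regular systems are compactly aligned.

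A \emph{representation} of $Z$ in a $C^*$-algebra is a multiplicative map $t$ whose restrictions $t_n$ to the fibres are linear, such that $t_0$ is a homomorphism and $t(x)^*t(y)=t(\la x,y\ra)$ for $x,y\in Z_n$. If $t_0$ is injective, then every $t_n$ is isometric. There are homomorphisms $t^{(n)}$ on $\KK(Z_n)$ with $t^{(n)}(\Theta_{x,y})=t(x)t(y)^*$ \cite[page~202]{Pimsner}. Checking on rank-one operators and products gives
\begin{equation}\label{eq:action}
t^{(n)}(S)\,t(x)=t\big(\iota_n^p(S)x\big)\qquad(n\le p,\ S\in\KK(Z_n),\ x\in Z_p).
\end{equation}
Write $m\vee n$ for the coordinatewise maximum. We call $t$ \emph{Nica covariant} if
\[
t^{(m)}(R)\,t^{(n)}(S)=t^{(m\vee n)}\big(\iota_m^{m\vee n}(R)\,\iota_n^{m\vee n}(S)\big)\qquad(R\in\KK(Z_m),\ S\in\KK(Z_n)),
\]
and \emph{Cuntz--Pimsner covariant} if $t^{(n)}\circ\phi_{Z_n}=t_0$ for all $n$.

We take the following basic facts from \cite[Sections~2, 5, and~6]{Fowler}; see also \cite[Section~2]{CLSV}. There is a universal Nica-covariant representation $i_Z$, and the algebra that it generates is
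\begin{equation}\label{eq:span}
\NT(Z)=[\,i_Z(x)i_Z(y)^*:x,y\in Z\,].
\end{equation}
There is also a universal Cuntz--Pimsner-covariant representation $j_Z$, which generates $\OO(Z)$. It is Nica covariant \cite[Proposition~5.4]{Fowler}, so $j_Z=q_Z\circ i_Z$ for a surjection $q_Z\colon\NT(Z)\to\OO(Z)$. The homomorphisms induced by the two universal properties are written $t^{\NT}$ and $t^{\OO}$. By universality, both algebras carry a continuous \emph{gauge action} of $\T^k$, in which $w\in\T^k$ multiplies the image of $Z_n$ by $w^n$.

The \emph{Fock representation} $l$ acts on $\bigoplus_pZ_p$ by $l(x)y=xy$. For $x\in Z_n$, the adjoint $l(x)^*$ maps $Z_p$ into $Z_{p-n}$ if $n\le p$, and vanishes on $Z_p$ otherwise. Hence
\begin{equation}\label{eq:fock}
l^{(n)}(S)|_{Z_p}=\begin{cases}\iota_n^p(S)&\text{if } n\le p,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This shows that $l$ is Nica covariant and that $l_0$ is injective. Therefore $i_Z$ is isometric.

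\subsection{Topological graph correspondences}

Let $E=(E^0,E^1,r,s)$ be a \emph{topological graph}. This means that $r,s\colon E^1\to E^0$ are continuous maps of locally compact Hausdorff spaces, and $s$ is a local homeomorphism. Katsura's $C_0(E^0)$-correspondence $X(E)$ \cite[Section~1]{Katsura} is obtained by completing $C_c(E^1)$ with the operations
\[
(a\cdot f\cdot b)(e)=a(r(e))f(e)b(s(e)),\qquad \la f,g\ra(v)=\sum_{s(e)=v}\overline{f(e)}g(e).
\]
By an \emph{$s$-section} we mean an open subset of $E^1$ on which $s$ is injective. The next lemma is also due to Katsura.

\begin{lemma}\label{lem:sections}
Let $E$ be a topological graph.
\begin{enumerate}[label=(\roman*)]
\item Each $h\in C_c(E^1)$ is a finite sum $h(e)=\sum_if_i(e)\overline{g_i(e)}$, where $f_i,g_i\in C_c(U_i)$ for $s$-sections $U_i$.
\item If $U$ is an $s$-section and $f,g\in C_c(U)$, then $(\Theta_{f,g}\xi)(e)=f(e)\overline{g(e)}\xi(e)$ for all $\xi\in C_c(E^1)$.
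\end{enumerate}
\end{lemma}

\begin{proof}
For (i), cover $\supp(h)$ by finitely many $s$-sections $U_i$, and take nonnegative $u_i\in C_c(U_i)$ that sum to $1$ on $\supp(h)$. Put $g_i(e)\coloneqq\sqrt{u_i(e)}$ and $f_i(e)\coloneqq h(e)g_i(e)$. For (ii), we have $(\Theta_{f,g}\xi)(e)=\sum_{s(e')=s(e)}f(e)\overline{g(e')}\xi(e')$. A nonzero term has $e,e'\in U$, and hence $e'=e$.
\end{proof}

\section{Topological higher-rank graphs and their twisted \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:graphs}

In this section we describe the objects that appear in the theorem. The constructions come from \cite{Yeend} and \cite[Sections~3 and~4]{AB}.

\subsection{Finite and infinite paths}

A \emph{topological $k$-graph} is a small category $\Lambda$, with second-countable locally compact Hausdorff spaces of objects and morphisms, together with a continuous functor $d$ to the discrete monoid $\N^k$. The range map $r$ is required to be continuous, the source map $s$ to be a local homeomorphism, and composition to be continuous and open. Finally, writing $\Lambda^n\coloneqq d^{-1}(n)$, one requires that composition be a bijection
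\begin{equation}\label{eq:factor}
\Lambda^m*\Lambda^n\coloneqq\{(\mu,\nu)\in\Lambda^m\times\Lambda^n:s(\mu)=r(\nu)\}\longrightarrow\Lambda^{m+n}
\end{equation}
for all $m,n$. This bijection is then a homeomorphism. We identify the object space with $\Lambda^0$. The graph is \emph{proper} if each $r\colon\Lambda^n\to\Lambda^0$ is proper, and \emph{source-free} if each of these maps is surjective. (By concatenation, surjectivity need only be checked at the generators of $\N^k$.)

A \emph{continuous $\T$-valued $2$-cocycle} is a continuous function $c$ from the composable pairs to $\T$ such that
\[
c(\lambda,\mu)c(\lambda\mu,\nu)=c(\lambda,\mu\nu)c(\mu,\nu)\quad\text{and}\quad c(r(\lambda),\lambda)=c(\lambda,s(\lambda))=1.
\]
For the rest of the paper, $\Lambda$ is a proper, source-free topological $k$-graph and $c$ is such a cocycle.

An \emph{infinite path} $x$ is a family of paths $x(0,n)\in\Lambda^n$ such that $x(0,m)$ is an initial segment of $x(0,n)$ whenever $m\le n$. Thus the infinite-path space is the inverse limit $\Lambda^\infty=\varprojlim\Lambda^n$, which is a closed subspace of $\prod_n\Lambda^n$. Put $\rho_n(x)\coloneqq x(0,n)$ and $r(x)\coloneqq\rho_0(x)$. The cylinder sets $\rho_n^{-1}(U)$, for $U\subseteq\Lambda^n$ open, form a basis for the topology. By unique factorisation, this is the same space as the space of graph morphisms used in \cite{AB}. The \emph{shift} $T^n\colon\Lambda^\infty\to\Lambda^\infty$ deletes the initial segment of degree $n$.

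\begin{lemma}\label{lem:paths}
The space $\Lambda^\infty$ is locally compact and Hausdorff. For each $n\in\N^k$, the map $\rho_n$ is a proper continuous surjection, $T^n$ is a local homeomorphism, and $(\rho_n,T^n)$ is a homeomorphism of $\Lambda^\infty$ onto $\{(\lambda,z)\in\Lambda^n\times\Lambda^\infty:s(\lambda)=r(z)\}$.
\end{lemma}

\begin{proof}
If $K\subseteq\Lambda^n$ is compact, then $\rho_n^{-1}(K)$ is closed in $\prod_m\{\lambda\in\Lambda^m:r(\lambda)\in r(K)\}$, which is compact because $\Lambda$ is proper. So $\rho_n$ is proper, and the Hausdorff space $\Lambda^\infty$ is locally compact. Since $\Lambda$ is source-free, we can keep appending paths of degree $(1,\dotsc,1)$ to any given path, so $\rho_n$ is surjective. The map $(\rho_n,T^n)$ is the inverse limit over $m$ of the homeomorphisms $\Lambda^{n+m}\cong\Lambda^n*\Lambda^m$ from \eqref{eq:factor}. It exhibits $T^n$ as a pullback of the local homeomorphism $s|_{\Lambda^n}$, so $T^n$ is a local homeomorphism.
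\end{proof}

We write $\lambda z$ for the infinite path that corresponds to $(\lambda,z)$.

\subsection{The product systems}

Let $X_n$ be the correspondence of the topological graph $(\Lambda^0,\Lambda^n,r,s)$, and let $Y_n$ be that of $(\Lambda^\infty,\Lambda^\infty,\id,T^n)$. So $X_0=C_0(\Lambda^0)$ and $Y_0=C_0(\Lambda^\infty)$, and $Y_0$ acts on the left of $Y_n$ by pointwise multiplication. For compactly supported $f\in X_m$, $g\in X_n$, $F\in Y_m$, and $G\in Y_n$, define compactly supported elements $fg\in X_{m+n}$ and $FG\in Y_{m+n}$ by
\begin{equation}\label{eq:products}
(fg)(\mu\nu)\coloneqq c(\mu,\nu)f(\mu)g(\nu),\qquad (FG)(\mu\nu z)\coloneqq c(\mu,\nu)F(\mu\nu z)G(\nu z),
\end{equation}
where $\mu\in\Lambda^m$, $\nu\in\Lambda^n$, and $z\in\Lambda^\infty$.

\begin{prop}\label{prop:systems}
These products extend continuously to make $X\coloneqq\bigsqcup_nX_n$ and $Y\coloneqq\bigsqcup_nY_n$ regular product systems.
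\end{prop}

\begin{proof}
The two conditions on $c$ say that the products are associative and extend the module actions. Since $|c|=1$, summing first over $\mu$ and then over $\nu$ gives $\la fg,f'g'\ra=\la g,\la f,f'\ra g'\ra$, and likewise in $Y$. So multiplication induces inner-product-preserving bimodule maps on the balanced tensor products. We check that they are surjective.

Any $H\in C_c(\Lambda^\infty)$ equals $FG$, where $F(\mu\nu z)\coloneqq\overline{c(\mu,\nu)}H(\mu\nu z)$ and $G\in C_c(\Lambda^\infty)$ is $1$ on $T^m(\supp(H))$. For $X$, a partition of unity reduces us to $h\in C_c(U\Lambda^n)$, where $U\subseteq\Lambda^m$ is an $s$-section. The map $\mu\nu\mapsto\nu$ is a homeomorphism of $U\Lambda^n$ onto an open subset of $\Lambda^n$, so there is $g\in C_c(\Lambda^n)$ with $g(\nu)=\overline{c(\mu,\nu)}h(\mu\nu)$ for $\mu\nu\in U\Lambda^n$. Then $h=fg$ for any $f\in C_c(U)$ that is $1$ on $\{\mu:\mu\nu\in\supp(h)\}$.

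In each of the topological graphs above, the range map is a proper surjection. Surjectivity makes the left action injective. Properness means that a compactly supported coefficient acts as multiplication by a compactly supported function, which is a compact operator by Lemma~\ref{lem:sections}. Finally, every compactly supported vector is fixed by some coefficient, so the left action is nondegenerate.
\end{proof}

\subsection{The twisted \texorpdfstring{$C^*$}{C*}-algebras}

Following \cite{AB}, put $\TT C^*(\Lambda,c)\coloneqq\NT(X)$ and $C^*(\Lambda,c)\coloneqq\OO(X)$. We can now state the main theorem.

\begin{theorem}[{Armstrong and Brownlowe \cite[Theorem~4.6]{AB}}]\label{thm:main}
Let $c$ be a continuous $\T$-valued $2$-cocycle on a proper, source-free topological $k$-graph $\Lambda$, and let $X$ and $Y$ be as in Proposition~\ref{prop:systems}. Then $X$ has a Nica-covariant representation $\psi$ in $\NT(Y)$ with the following properties.
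\begin{enumerate}[label=(\alph*)]
\item The homomorphism $\psi^{\NT}\colon\TT C^*(\Lambda,c)\to\NT(Y)$ is injective.
\item The representation $\zeta\coloneqq q_Y\circ\psi$ is Cuntz--Pimsner covariant, and $\zeta^{\OO}\colon C^*(\Lambda,c)\to\OO(Y)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\section{A Nica-covariant representation of \texorpdfstring{$X$ in $\NT(Y)$}{X in NT(Y)}}\label{sec:rep}

In this section we construct $\psi$ and establish both covariance conditions.

\begin{prop}\label{prop:rep}
Let $X$ and $Y$ be as in Proposition~\ref{prop:systems}.
\begin{enumerate}[label=(\alph*)]
\item The formula $\alpha(f)\coloneqq f\circ\rho_n\in Y_n$, for $f\in C_c(\Lambda^n)$, extends to a multiplicative map $\alpha\colon X\to Y$ that is a linear isometry on each fibre and satisfies $\la\alpha(f),\alpha(g)\ra=\alpha(\la f,g\ra)$.
\item The representation $\psi\coloneqq i_Y\circ\alpha$ is Nica covariant, and $\zeta=j_Y\circ\alpha$ is Cuntz--Pimsner covariant.
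\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:rep}~(a)]
By Lemma~\ref{lem:paths}, $\alpha$ maps $C_c(\Lambda^n)$ into $C_c(\Lambda^\infty)$, and
\[
\la\alpha(f),\alpha(g)\ra(z)=\sum_{\lambda\in\Lambda^n,\ s(\lambda)=r(z)}\overline{f(\lambda)}g(\lambda)=\la f,g\ra(r(z)).
\]
Since $r\colon\Lambda^\infty\to\Lambda^0$ is surjective, $\alpha$ is isometric, and so it extends to $X_n$. On $X_0$ it is the homomorphism $a\mapsto a\circ r$. For compactly supported $f\in X_m$ and $g\in X_n$, both $\alpha(fg)$ and $\alpha(f)\alpha(g)$ send $\mu\nu z$ to $c(\mu,\nu)f(\mu)g(\nu)$, by \eqref{eq:products}. Multiplicativity follows by continuity.
\end{proof}

The next lemma drives the rest of the proof.

\begin{lemma}\label{lem:key}
Let $n\in\N^k$ and $h\in C_c(\Lambda^n)$, and regard $h\circ\rho_n$ as an element of $Y_0$. There are finitely many $f_i,g_i\in X_n$ such that
\begin{equation}\label{eq:key}
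\phi_{Y_n}(h\circ\rho_n)=\sum_i\Theta_{\alpha(f_i),\alpha(g_i)}.
\end{equation}
Consequently, $Y_n=[\alpha(X_n)Y_0]$.
\end{lemma}

\begin{proof}
Choose $f_i,g_i\in C_c(U_i)$ for $h$ as in Lemma~\ref{lem:sections}~(i). The functions $\alpha(f_i)$ and $\alpha(g_i)$ are supported in $\rho_n^{-1}(U_i)$. This set is a $T^n$-section, because for each $z\in\Lambda^\infty$ at most one $\lambda\in U_i$ has $s(\lambda)=r(z)$. By Lemma~\ref{lem:sections}~(ii), the right-hand side of \eqref{eq:key} is therefore pointwise multiplication by $h\circ\rho_n$, which proves \eqref{eq:key}.

Given $F\in C_c(\Lambda^\infty)\subseteq Y_n$, take $h$ equal to $1$ on $\rho_n(\supp(F))$. Applying \eqref{eq:key} to $F$ gives $F=\sum_i\alpha(f_i)\la\alpha(g_i),F\ra\in[\alpha(X_n)Y_0]$.
\end{proof}

From now on we suppress $\alpha$ and regard $X$ as a subset of $Y$, so that $\psi=i_Y|_X$ and $\zeta=j_Y|_X$. Adjointable operators are bounded and right $Y_0$-linear, so Lemma~\ref{lem:key} shows that \emph{an adjointable operator on $Y_n$ is determined by its restriction to $X_n$}.

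\begin{proof}[Proof of Proposition~\ref{prop:rep}~(b)]
The range of the homomorphism $i_Y^{(n)}$ is closed, and it contains $\psi(f)\psi(g)^*$ for all $f,g\in X_n$. So for each $S\in\KK(X_n)$ there is $\wt S\in\KK(Y_n)$ with
\begin{equation}\label{eq:tilde}
\psi^{(n)}(S)=i_Y^{(n)}(\wt S).
\end{equation}
Multiplying on the right by $\psi(f)$ and using \eqref{eq:action} gives $i_Y(Sf)=i_Y(\wt Sf)$ for $f\in X_n$. Since $i_Y$ is isometric, $\wt S$ extends $S$. Hence $\wt S$ is the unique adjointable extension of $S$ to $Y_n$.

Let $R\in\KK(X_m)$, $S\in\KK(X_n)$, and $p\coloneqq m\vee n$. The operator $\iota_m^p(\wt R)$ extends $\iota_m^p(R)$, because both send $fg$ to $(Rf)g$ for $f\in X_m$ and $g\in X_{p-m}$. Likewise, $\iota_n^p(\wt S)$ extends $\iota_n^p(S)$. So $\iota_m^p(\wt R)\iota_n^p(\wt S)$ is the unique adjointable extension of $\iota_m^p(R)\iota_n^p(S)$. Now \eqref{eq:tilde} and the Nica covariance of $i_Y$ give
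\[
\psi^{(m)}(R)\psi^{(n)}(S)=i_Y^{(p)}\big(\iota_m^p(\wt R)\iota_n^p(\wt S)\big)=\psi^{(p)}\big(\iota_m^p(R)\iota_n^p(S)\big).
\]
In the same way, $\phi_{Y_n}(a)$ is the unique adjointable extension of $\phi_{X_n}(a)$ for each $a\in X_0$. Applying $q_Y$ to \eqref{eq:tilde}, we get
\[
\zeta^{(n)}(\phi_{X_n}(a))=j_Y^{(n)}(\phi_{Y_n}(a))=j_{Y,0}(a)=\zeta_0(a).\qedhere
\]
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Since $X_n\subseteq Y_n$ for all $n$, the maps $\psi^{\NT}$ and $\zeta^{\OO}$ intertwine the gauge actions, and so their kernels are gauge invariant. The following standard lemma applies to both kernels.

\begin{lemma}\label{lem:core}
Let $(D,t)$ be either $(\NT(X),i_X)$ or $(\OO(X),j_X)$. Every nonzero gauge-invariant closed ideal $I$ of $D$ contains a nonzero element of the form $\sum_{n\le p}t^{(n)}(S_n)$, where $p\in\N^k$ and $S_n\in\KK(X_n)$.
\end{lemma}

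\begin{proof}
The $C^*$-subalgebras $K_n\coloneqq t^{(n)}(\KK(X_n))$ satisfy $K_mK_n\subseteq K_{m\vee n}$ by Nica covariance. Form $D_p\coloneqq\sum_{n\le p}K_n$ by adding the summands one at a time, in decreasing order of the coordinate sum of $n$. Each partial sum is then a $*$-algebra that contains the previous one as an ideal. The sum of a closed ideal and a $C^*$-subalgebra is closed, so by induction $D_p$ is a $C^*$-algebra.

Averaging over the gauge action fixes $t(f)t(g)^*$ if $f$ and $g$ lie in the same fibre, and annihilates it otherwise. By \eqref{eq:span}, it therefore maps $D$ into $\overline{\bigcup_pD_p}$. The average of a nonzero positive element of $I$ is a nonzero element of $I$. So the quotient map $D\to D/I$ is not isometric on $\overline{\bigcup_pD_p}$. It is then not isometric on some $D_p$, and hence not injective on that $D_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(a)]
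Take $\psi$ from Proposition~\ref{prop:rep}. Let $a=\sum_{n\le p}i_X^{(n)}(S_n)$ be nonzero, and choose $m$ minimal with $S_m\ne0$. By \eqref{eq:tilde}, we have $\psi^{\NT}(a)=\sum_{n\le p}i_Y^{(n)}(\wt S_n)$. By \eqref{eq:fock}, this element acts on the summand $Y_m$ of the Fock module of $Y$ as
\[
\sum_{n\le m}\iota_n^m(\wt S_n)=\wt S_m\ne0.
\]
So $\psi^{\NT}(a)\ne0$, and Lemma~\ref{lem:core} shows that $\ker\psi^{\NT}=0$.
\end{proof}

For part~(b) we need to know that $Y$ embeds in $\OO(Y)$. This is a special case of \cite[Theorem~4.1]{SY}, but Pimsner's idea of taking a quotient of the Fock representation \cite{Pimsner} proves it directly.

\begin{lemma}\label{lem:isometric}
The representation $j_Y$ is isometric.
\end{lemma}

\begin{proof}
Let $l$ be the Fock representation of $Y$, and put
\[
J\coloneqq\big\{a\in\NT(Y):\textstyle\lim_p\|l^{\NT}(a)|_{Y_p}\|=0\big\},
\]
where the limit is taken over the directed set $\N^k$. This is a closed left ideal. It is also a right ideal, because each $l(y)$ and each $l(y)^*$ shifts degrees by a fixed amount. By \eqref{eq:fock}, $J$ contains $i_{Y,0}(b)-i_Y^{(n)}(\phi_{Y_n}(b))$ for all $b\in Y_0$ and $n\in\N^k$. So the representation of $Y$ in $\NT(Y)/J$ is Cuntz--Pimsner covariant, and it factors through $j_Y$. It is injective on $Y_0$, because $\|l(b)|_{Y_p}\|=\|\phi_{Y_p}(b)\|=\|b\|$ for every $p$. Hence $j_{Y,0}$ is injective.
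\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(b)]
Covariance of $\zeta$ was proved in Proposition~\ref{prop:rep}. For injectivity, suppose that $a=\sum_{n\le p}j_X^{(n)}(S_n)$ lies in $\ker\zeta^{\OO}$, and put $S\coloneqq\sum_{n\le p}\iota_n^p(S_n)$. For $f\in X_p$, Equation~\eqref{eq:action} gives $a\,j_X(f)=j_X(Sf)$. Applying $\zeta^{\OO}$ gives $j_Y(Sf)=0$, and so $Sf=0$ by Lemma~\ref{lem:isometric}. Thus $a\,j_X(X_p)=0$. Cuntz--Pimsner covariance gives $j_X(X_0)\subseteq[j_X(X_p)j_X(X_p)^*]$, so $a\,j_X(X_0)=0$. Since $X_n=[X_0X_n]$, it follows that $a\,j_X(X_n)=0$ for every $n$, and hence $aa^*=0$. So $a=0$, and Lemma~\ref{lem:core} shows that $\zeta^{\OO}$ is injective.

For surjectivity, let $C$ be the range of $\zeta^{\OO}$. For $n\in\N^k$ and $h\in C_c(\Lambda^n)$, the covariance of $j_Y$ and Equation~\eqref{eq:key} give
\[
j_{Y,0}(h\circ\rho_n)=j_Y^{(n)}\big(\phi_{Y_n}(h\circ\rho_n)\big)=\sum_i\zeta(f_i)\zeta(g_i)^*\in C.
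\]
So the $C^*$-subalgebra $j_{Y,0}^{-1}(C)$ of $C_0(\Lambda^\infty)$ contains all the functions $h\circ\rho_n$. These have no common zero, and they separate points because distinct infinite paths differ in some initial segment. By the Stone--Weierstrass theorem, $j_Y(Y_0)\subseteq C$. Lemma~\ref{lem:key} now gives $j_Y(Y_n)\subseteq[\zeta(X_n)j_Y(Y_0)]\subseteq C$ for every $n$. Therefore $C=\OO(Y)$.
\end{proof}

\begin{remark}
In \cite[Remarks~4.7]{AB}, KMS states are used to show that $\psi^{\NT}$ need not be surjective. In fact, it is surjective exactly when $r\colon\Lambda^\infty\to\Lambda^0$ is injective. If $r$ is injective, then it is a homeomorphism by Lemma~\ref{lem:paths}. So $X_0=Y_0$, and $X=Y$ by Lemma~\ref{lem:key}. For the converse, compress the Fock representation of $Y$ to the summand $Y_0$. For $f,g\in X$, the compression of $l(f)l(g)^*$ is zero unless $f,g\in X_0$. By \eqref{eq:span}, every element of the range of $\psi^{\NT}$ therefore compresses to multiplication by an element of $X_0$, whereas $i_{Y,0}(b)$ compresses to multiplication by $b$. So if $\psi^{\NT}$ is surjective, then every $b\in C_0(\Lambda^\infty)$ factors through $r$, and $r$ is injective.
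\end{remark}

\end{document}
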